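\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Ge}{\Gamma_{\rm eff}}
\newcommand{\vJ}{{\bf J}}
\newcommand{\vj}{{\bf j}}
\newcommand{\vn}{{\bf n}}
\newcommand{\ve}{{\bf e}}
\newcommand{\vz}{\hat{\bf z}}

\begin{document}
\title{Dirac and Majorana heavy neutrinos with unknown decay modes at $e^+e^-$ colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The search for a narrow heavy neutrino with $M_W<M_N<\sqrt s$ in
$e^+e^-\to\nu\,e^\pm q_i\bar q_j$ is extended to arbitrary branching ratios,
including dominantly invisible decays. The signature is the interference with
the Standard Model amplitude. Its optimal significance is obtained in closed
form at tree level. For fully polarized beams and identified quarks it does not
depend on the size or the phase of the background amplitude, and without quark
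identification at least a fraction $5/2-3\pi/4$ of its square survives. At fixed
total width the reach in $\sin^2\theta_{mix}$ improves with luminosity as
${\cal L}^{-1/2}$, against ${\cal L}^{-1/4}$ for the resonant peak. Parton-level
estimates for FCC-ee and the ILC give $\sin^2\theta_{mix}\approx(1$--$4)\times10^{-4}$,
about an order of magnitude below the present decay-independent bound.
\end{abstract}
\maketitle

\section{Introduction}

The next electron-positron collider may collect several thousand times the
luminosity of LEP II above the $W$-pair threshold \cite{FCC}. One use of these
data will be the search for a heavy neutrino $N$ in the process
\begin{equation}
e^+e^-\longrightarrow \nu\,e^\pm\,q_i\,\bar q_j .
\label{proc}
\end{equation}
Almeida {\it et al.} \cite{ALM} showed that $N$ would appear at LEP II as a peak
in the mass of the charged lepton and the hadrons. They found five standard
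deviations up to $M_N=150$ GeV, for $\sin^2\theta_{mix}=0.0052$ and
1000 pb$^{-1}$. The L3 Collaboration looked for such a peak \cite{L3}. The method
was later carried to future colliders \cite{AGU,ACF}, where detector-level
studies reach $\sin^2\theta_{mix}\sim10^{-5}$ and below \cite{MRZ}. Angular
distributions in the peak can also separate Dirac from Majorana neutrinos
\cite{MRZ2,OKP}.

These results suppose that $N$ decays only through its mixing. The corresponding
width is very small, and any unsuppressed coupling to light singlets overwhelms
it. For example, a chiral Yukawa coupling $y_d$ to an invisible fermion and an
invisible scalar gives a width $y_d^2M_N/32\pi$, or 1.5 GeV for $y_d=1$ and
$M_N=150$ GeV. With $\sin^2\theta_{mix}=10^{-3}$ the branching ratio into
$e\,q_i\bar q_j$ is then $4\times10^{-4}$. The bounds that remain in such a case
are indirect \cite{DGK}. A global fit to precision data gives
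$\sin^2\theta_{mix}\lesssim3\times10^{-3}$ at 95\% C.L. for the electron family
\cite{BLE}. Future precision data \cite{ANF} and non-resonant effects in
$W$-pair production \cite{CHG} will improve on this, but they show no resonant
structure at $M_N$. Can the process (\ref{proc}) still reveal the particle and
locate its mass?

We show that it can. The interference of $N$ exchange with the Standard Model
amplitude is linear in $\sin^2\theta_{mix}$ and contains no branching ratio. It
is nearly lost when events are counted in a mass window, but a suitable weight
recovers it. The main result is Eq.~(\ref{main}) for the best attainable
significance, together with the bounds (\ref{fa})--(\ref{fd}) on its single
efficiency factor.

Several ingredients are known from other problems. Virtual exchange gives
decay-independent bounds on dark photons \cite{HIW}, and the interference of a
resonance narrower than the resolution is used for the Higgs boson in
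Refs.~\cite{DIX}. Our weight is an optimal observable in the sense of
Refs.~\cite{OPT}. The cancellation of a large reference amplitude between signal
and noise is the principle of homodyne detection, and decay angles were used to
recover interference terms in Ref.~\cite{PRW}. To our knowledge the resulting
search for heavy neutrinos and the bounds derived here are new.

\section{The Model}

We keep the usual mixing with the electron family,
\begin{equation}
{\cal L}_{int}=-\sin\theta_{mix}\left[
\frac{g}{\sqrt2}\,W^+_\mu\,\overline N\gamma^\mu P_L e
+\frac{g}{2c_W}\,Z_\mu\,\overline N\gamma^\mu P_L\nu_e\right]+h.c.,
\end{equation}
and write $\xi=\sin^2\theta_{mix}$ and $M=M_N$. Other interactions of $N$ enter
only through its total width $\Gamma\ll M$, which is a free parameter.

We work at tree level with massless external fermions. As in Ref.~\cite{AGU},
we keep all diagrams in which the quark pair comes from a $W$, so that both
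$W$-pair and single-$W$ production are included. Let $m$ be the invariant mass
of the charged lepton and the two jets. Between two left-handed vertices the
mass term of a neutrino propagator drops out. In the diagrams with a neutrino of
virtuality $m^2$ the mixing therefore makes the replacement
\begin{equation}
\frac1{m^2}\longrightarrow\frac{1-\xi}{m^2}+\frac{\xi}{m^2-M^2+iM\Gamma}
\end{equation}
for Dirac and Majorana neutrinos alike. The residue is $\xi$ whatever the decay
modes are, up to relative corrections of order $\Gamma/M$. All other changes of
order $\xi$ in the Standard Model amplitude are smooth in $m$, and we count them
as background.

Let $x$ denote the other observed variables, including the lepton charge. Let
$i$ label what is not observed, such as the beam helicities or which jet is the
quark. With polarization and phase space factors absorbed in the amplitudes,
\begin{equation}
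\frac{d\sigma}{dm^2dx}=\sum_i\left|A_i+\frac{\xi\,a_i}{m^2-M^2+iM\Gamma}\right|^2
+\frac{\xi^2\,r'}{(m^2-M^2)^2+M^2\Gamma^2}.
\end{equation}
Here $A_i$ is the background amplitude. The last term is the lepton number
violating rate of a Majorana neutrino. Its light neutrino has the opposite
helicity, so it does not interfere. We define
\begin{equation}
b=\sum_i|A_i|^2,\qquad c=\sum_iA_i^*a_i,\qquad r=r'+\sum_i|a_i|^2 .
\end{equation}
A reducible background is simply added to $b$.

The detector measures $m$ with a Gaussian resolution $\sigma_M$. We neglect the
errors on $x$ and evaluate $b$, $c$ and $r$ at $m=M$. This is the narrow
resonance approximation, which requires $\Gamma$ and $\sigma_M$ to be small
compared with $M-M_W$ and $\sqrt s-M$. The propagator of the hadronic $W$ is
common to all amplitudes and need not be resolved. The pole of the leptonic $W$
is removed by a veto like that of Ref.~\cite{ALM}, for instance
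$|M_{e\nu}-M_W|>10$ GeV. The charged lepton is required to be away from the
beams. We take all cuts to be independent of the jet directions in the $W$ rest
frame and invariant under the reflection $x\to\bar x$ in a plane containing the
beams.

After the veto we may drop the widths of the off-shell gauge bosons. Each
product $A_i^*a_i$ is then a sum of Dirac traces with real coefficients. Its
real part is built from scalar products, and its imaginary part is linear in
Levi-Civita contractions of the momenta. The reflection reverses only the
latter. The same reasoning applies to $b$ and $r$, so
\begin{equation}
b(\bar x)=b(x),\qquad r(\bar x)=r(x),\qquad c(\bar x)=c(x)^* .
\label{mirror}
\end{equation}

\section{Results}

We begin with the normalization of the signal, which is standard \cite{GLZ}. Put
$\Delta=s-M^2$ and $\zeta=(\frac12-s_W^2)/[c_W^2(s-M_Z^2)]$. A Fierz
rearrangement brings $W$ and $Z$ exchange in $e^-_Le^+_R\to N\bar\nu$ to the same
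spinor structure. The squared amplitude is
$\xi g^4(s-\tau)(\Delta-\tau)[(M_W^2+\tau)^{-1}+\zeta]^2$, where the momentum
transfer $\tau=-t$ runs from 0 to $\Delta$. Adding the conjugate process and
averaging over the beam helicities gives the cross section $\xi\sigma_0$, with
\begin{equation}
\sigma_0=\frac{G_F^2M_W^4}{\pi s^2}\left\{
\Delta\Big(1+\frac{u}{M_W^2}\Big)-(u+v)\ell
+\zeta\big[2uv\ell-\Delta(2u+\Delta)\big]
+\frac{\zeta^2\Delta^2(3s-\Delta)}{6}\right\},
\label{sig0}
\end{equation}
where $u=s+M_W^2$, $v=\Delta+M_W^2$ and $\ell=\ln(v/M_W^2)$. Beam polarizations
multiply it by ${\cal P}=(1-P_{e^-})(1+P_{e^+})$. The state $e^-_Re^+_L$ produces
$N$ only through the $Z$. It gives about 1\% of the rate or less at the energies
considered, and we omit this part of the signal. The width for
$N\to e^-q_i\bar q_j$ is $\xi\Gamma_0$, with
\begin{equation}
\Gamma_0=B_h\,\frac{G_FM^3}{8\sqrt2\,\pi}
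\Big(1-\frac{M_W^2}{M^2}\Big)^2\Big(1+\frac{2M_W^2}{M^2}\Big)
\label{gam0}
\end{equation}
and $B_h=0.674$ the hadronic branching ratio of the $W$. Before cuts, the number
of lepton number conserving events in the peak is
\begin{equation}
N_{res}={\cal L}\,\frac{\pi\xi^2}{M\Gamma}\int dx\sum_i|a_i|^2
={\cal LP}\,\frac{\sigma_0\Gamma_0\,\xi^2}{\Gamma}.
\label{nres}
\end{equation}
As a check, take the parameters of Ref.~\cite{ALM} and only the $W$ and $Z$ decay
channels. These formulas give 174, 121 and 67 peak events for $M=100$, 120 and
150 GeV. That paper finds 148, 100 and 51 with detector cuts and initial state
radiation, which is about 80\% of these values.

We now turn to the line shape. Let $y$ be the measured value of $m-M$. We use
$m^2-M^2+iM\Gamma\simeq2M(m-M+i\Gamma/2)$ and
$1/(y+i\Gamma/2)=-i\int_0^\infty dk\,e^{iky-\Gamma k/2}$. The smeared propagator
is then
\begin{equation}
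F(y)=-i\int_0^\infty dk\;e^{iky-\Gamma k/2-\sigma_M^2k^2/2},
\end{equation}
whose real part is odd and whose imaginary part is even in $y$. The density of
events in $y$ and $x$ is
\begin{equation}
n={\cal L}\left[2Mb+2\xi\,\re(cF)-\frac{\xi^2r}{M\Gamma}\,\im F\right].
\label{dens}
\end{equation}
The three terms are the background, the interference and the peak. Since $F$
contains only positive frequencies, $\int F^2dy=0$. Parseval's formula gives
$\int|F|^2dy=2\pi/\Ge$, where
\begin{equation}
\frac1\Ge=\int_0^\infty dk\,e^{-\Gamma k-\sigma_M^2k^2}
=\frac{\sqrt\pi}{2\sigma_M}\,e^{\Gamma^2/4\sigma_M^2}\,
{\rm erfc}\Big(\frac{\Gamma}{2\sigma_M}\Big).
\end{equation}
Thus $\Ge=\Gamma$ for perfect resolution and $\Ge=2\sigma_M/\sqrt\pi$ for
$\Gamma\ll\sigma_M$. From $2[\re(cF)]^2=|cF|^2+\re(c^2F^2)$ we obtain
\begin{equation}
\int dy\,[\re(cF)]^2=\frac{\pi|c|^2}{\Ge}.
\label{norm}
\end{equation}
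The phase of $c$ decides whether the interference is a peak, a dip, or one
followed by the other. Equation (\ref{norm}) shows that all these shapes have
the same norm.

The interference term of Eq.~(\ref{dens}) integrates to zero in a symmetric mass
window, because $\re F$ is odd in $y$ and $\im c$ is odd under reflection. We
therefore give each event a weight and form
\begin{equation}
T=\sum_{\rm events}w(y,x),\qquad w=\frac{\re(cF)}{b}.
\end{equation}
(If $b$ has zeros, a small constant may be added to this denominator at an
arbitrarily small cost.) For Poisson statistics $T$ has mean $\int wn$ and
variance $\int w^2n$. Let $Q=\int dx\,|c|^2/b$, taken over the accepted region.
By Eq.~(\ref{norm}) the variance of $T$ for background alone is
$2\pi M{\cal L}Q/\Ge$, and the interference shifts its mean by
$2\pi\xi{\cal L}Q/\Ge$. The peak adds a shift proportional to
$\int dx\,r\,\im c/b$, which vanishes by Eq.~(\ref{mirror}). Hence the peak
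cannot cancel the effect, and the shift is the same for Dirac and Majorana
neutrinos. Dividing the shift by the standard deviation and using
Eq.~(\ref{nres}), we find the significance
\begin{equation}
\boxed{\;{\cal S}=\sin^2\theta_{mix}\,
\sqrt{\frac{2f\,{\cal LP}\,\sigma_0\,\Gamma_0}{\Ge}}\;},\qquad
f=\frac{\int_{\rm cuts}dx\,|c|^2/b}{\int dx\sum_i|a_i|^2}.
\label{main}
\end{equation}
The Cauchy-Schwarz inequality gives $f\le\epsilon$, where $\epsilon$ is the
acceptance of the cuts for the events in Eq.~(\ref{nres}).

This weight is optimal. Write $n=n_0+\xi n_1+O(\xi^2)$ at fixed $\Gamma$. Any
other weight obeys $(\int w'n_1)^2\le\int w'^2n_0\int n_1^2/n_0$, with equality
for $w'\propto n_1/n_0\propto w$. Moreover ${\cal S}^2/\xi^2=\int n_1^2/n_0$ is
the Fisher information of the whole event sample at $\xi=0$. By the
Cram\'er-Rao inequality, no unbiased estimator of $\xi$ based on
Eq.~(\ref{dens}) has a smaller error there.

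The width need not be known. Suppose that $w$ is built with a value $\Gamma_{max}$
and that the true width is $\Gamma\le\Gamma_{max}$. The peak still drops out and
the variance is that for $\Gamma_{max}$. By Parseval's formula the shift is
proportional to
$\int_0^\infty dk\,\exp[-(\Gamma+\Gamma_{max})k/2-\sigma_M^2k^2]$, which grows as
$\Gamma$ decreases. A single test therefore attains at least the significance
(\ref{main}), evaluated at $\Gamma_{max}$, for every smaller width.

It remains to control $f$. Consider first pure $e^-_Le^+_R$ beams and events in
which the quark is told from the antiquark. A charm tag does this, since the
lepton fixes the charge of the $W$. All final helicities are then determined and
there is only one amplitude. It is a nonzero analytic function and vanishes only
on a set of measure zero. Elsewhere $|c|^2/b=|A^*a|^2/|A|^2=|a|^2$, and
\begin{equation}
f=\epsilon\qquad\mbox{(pure beams, tagged).}
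\label{fa}
\end{equation}
The Standard Model amplitude has cancelled completely. A larger background
raises the interference and the fluctuations in the same proportion.

Next we remove the tag. Fix the momenta of the two leptons and of the $W$, and
let $\vn$ be the quark direction in the $W$ rest frame. The amplitudes have the
form $A=\ve\cdot\vJ$ and $a=\ve\cdot\vj$. Here $\ve$ is a unit circular
polarization vector orthogonal to $\vn$, and the complex vectors $\vJ$ and $\vj$
do not depend on $\vn$. Exchanging the jets replaces $\ve$ by $\ve^*$ up to a
phase. Summing over the two assignments gives
\[
b=|\vJ_\perp|^2,\qquad c=\vJ_\perp^*\cdot\vj,\qquad
\Big\langle\sum_i|a_i|^2\Big\rangle=\frac23|\vj|^2,
\]
where $\vJ_\perp=\vJ-\vn(\vn\cdot\vJ)$ and the brackets denote the average over
$\vn$. The fraction retained at this point of phase space is
$\vj^\dagger K\vj/|\vj|^2$, with the hermitian matrix
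\[
K=\frac32\left\langle\frac{\vJ_\perp\vJ_\perp^\dagger}{|\vJ_\perp|^2}\right\rangle .
\]
Its trace is $3/2$, and $K\vJ=\frac32\langle\vJ_\perp\rangle=\vJ$. After a
rescaling, a change of phase and a rotation we may take
$\vJ=(\sqrt p,\,i\sqrt{1-p},\,0)$ with $0\le p\le1$. The symmetry $n_z\to-n_z$
shows that $\vz$ is a second eigenvector, with eigenvalue
\[
\lambda(p)=\frac32\left\langle\frac{n_z^2\,q}{1-q}\right\rangle,\qquad
q=p\,n_x^2+(1-p)\,n_y^2 .
\]
The spectrum of $K$ is therefore $\{1,\lambda,\frac12-\lambda\}$. Since $q/(1-q)$
is convex, $\lambda(p)$ is convex. It is also symmetric about $p=1/2$, so it lies
between
\[
\lambda(\tfrac12)=\frac32\int_0^1dz\,\frac{z^2(1-z^2)}{1+z^2}=\frac52-\frac{3\pi}4
\qquad\mbox{and}\qquad
\lambda(1)=\frac34\langle n_x^2\rangle=\frac14 .
\]
No eigenvalue is below $\lambda(\frac12)$. Integrating over the remaining
variables we get
\begin{equation}
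f\ge\Big(\frac52-\frac{3\pi}{4}\Big)\epsilon\simeq0.144\,\epsilon
\qquad\mbox{(pure beams, untagged).}
\label{fb}
\end{equation}
The constant is the best one valid for arbitrary amplitudes, since it is
attained for $p=1/2$ and $\vj\parallel\vz$. Doing without the tag thus weakens
the limit on $\xi$ by a factor of less than 2.7.

Real beams contain other helicities, which add to $b$ without interfering.
Normalize $|\vJ|=1$ and suppose that the non-interfering part of $b$ is at most
$\rho$ for all $\vn$, so that $b\le1+\rho$. For backgrounds containing a real $W$
one may take for $\rho$ their ratio to the $e^-_Le^+_R$ rate at the same $e\nu W$
momenta. The identity
$\langle n_in_jn_kn_l\rangle=(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/15$
gives
\begin{equation}
\langle|\vJ_\perp^*\cdot\vj|^2\rangle
=\frac{|\vj|^2+6|\vJ^*\cdot\vj|^2+|\vJ\cdot\vj|^2}{15}.
\label{four}
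\end{equation}
The fraction retained is then at least $1/[10(1+\rho)]$. Let $\bar\rho$ be the
mean of $\rho$ over the accepted events of Eq.~(\ref{nres}). Jensen's inequality
yields
\begin{equation}
f\ge\frac{\epsilon}{10\,(1+\bar\rho)}\qquad\mbox{(any beams, untagged).}
\label{fc}
\end{equation}

For $M\gg M_W$, at fixed $M^2/s$, the wrong helicities can be treated explicitly.
Take a final $e^-$. The signal is concentrated at neutrino transverse momenta of
order $M_W$. There the full amplitude is, to leading order in $M_W/M$, a sum over
polarizations of the amplitude for $e^+_R\to\bar\nu W^+$ times the on-shell
amplitude for $e^-W^+\to e^-W^+$ \cite{EWA}. In this limit the scattering
conserves helicity, and a longitudinal $W$ may be replaced by its Goldstone
boson. Both $N$ and $e_R$ then couple only to the longitudinal $W$.

The Standard Model scattering of an electron on the Goldstone boson proceeds by
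neutral gauge boson exchange. Its strength is $(g^2+g'^2)/4$ for $e_L$ and
$g'^2/2$ for $e_R$, with the same kinematic factor in modulus. The ratio of these
couplings is $2s_W^2$. With $\vz$ now along the $W$ momentum we have
$\vj\parallel\vz$, and the $e_R$ beam adds $R\,|J_ze_z|^2$ to $b$ for each jet
assignment, where
\[
R=4\kappa s_W^4,\qquad\kappa=\frac{1+P_{e^-}}{1-P_{e^-}} .
\]
For a final $e^+$ one replaces $P_{e^-}$ by $-P_{e^+}$. We take $\kappa\le1$,
which includes unpolarized beams. Without a tag, Eq.~(\ref{four}) shows that the
fraction retained is at least $(1+7|J_z|^2)/[10(1+R|J_z|^2)]\ge1/10$.

With a tag, the fraction lost is $R/(|X|^2+R)$, where $X=\ve\cdot\vJ/(J_ze_z)$.
Let $\psi$ be the azimuth of $\vn$ about $\vz$. The signal density does not
depend on $\psi$, and $\re X=1+\beta\cos(\psi-\psi_0)$ for some real $\beta$ and
$\psi_0$. Using $|X|\ge|\re X|$, the mean loss is at most
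\[
\int_0^{2\pi}\frac{d\psi}{2\pi}\,\frac{R}{(1+\beta\cos\psi)^2+R}
=\sqrt R\;\im\big[(1-i\sqrt R)^2-\beta^2\big]^{-1/2}.
\]
The square bracket has imaginary part $-2\sqrt R$, so it equals
$2\sqrt R\,e^{-i\phi}/\sin\phi$ for some $0<\phi<\pi$. The bound becomes
$R^{1/4}(\frac12\sin\phi)^{1/2}\sin(\phi/2)$. This is largest at $\phi=2\pi/3$,
where it is $0.57R^{1/4}$. With $s_W^2=0.23$ we conclude that
\begin{equation}
f\ge(1-0.39\,\kappa^{1/4})\,\epsilon\quad\mbox{(tagged)},\qquad
f\ge\frac{\epsilon}{10}\quad\mbox{(untagged)},\qquad M\gg M_W .
\label{fd}
\end{equation}

The background does not have to be predicted to the precision of the effect.
Restrict the analysis to $|y|<D$, with $D\gg\Ge$, and subtract from $w$ its
projections on $1$ and $y$ at each $x$. The mean of $T$ is then insensitive to
any error in the level or the slope of the background. The odd and even parts of
$F$ remain orthogonal, and each had squared norm $\pi/\Ge$. For $\re F\simeq1/y$
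the omitted tails remove $2/D$ from this norm and the projection removes
$(2D)^2/(2D^3/3)=6/D$. For $\im F$, whose integral is $-\pi$, the projection
removes $\pi^2/2D$. To first order in $1/D$, ${\cal S}^2$ thus decreases by at
most the fraction $8\Ge/\pi D$. For $D=8\Ge$ the limit on $\xi$ rises by about
20\%.

Table I gives the expected 95\% C.L. limits, defined by ${\cal S}=1.645$. They
come from evaluating Eqs.~(\ref{sig0}), (\ref{gam0}) and (\ref{main}), and no
simulation was made. We assume $\sigma_M=\Gamma_{max}=0.02M$, for which
$\Ge=1.83\,\sigma_M$. The running conditions are taken from
Refs.~\cite{ALM,FCC,MRZ2}. The column $f=1$ is the ideal limit.

The column $f=1/4$ is a benchmark. Suppose that 40\% of the hadronic $W$ decays
are tagged and that $\epsilon=0.8$. Then Eqs.~(\ref{fa}) and (\ref{fb}) give
$f\ge0.38$ for pure beams, and Eq.~(\ref{fd}) gives $f\ge0.24$ for unpolarized
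beams and large $M$. For unpolarized beams and $M$ comparable to $M_W$ we have
not computed $f$, and the benchmark is an assumption. It is supported by the
small wrong-helicity cross sections found at 500 GeV in Ref.~\cite{AGU},
$e^-_Le^+_R:e^-_Re^+_R:e^-_Re^+_L=150:7:1$. Initial state radiation, errors on
$x$ and reducible backgrounds will lower $f$ by amounts that require a detector
study. The limits depend on them only as $f^{-1/2}$. Even with no tagging,
$\epsilon=0.7$ and $\bar\rho=1$, Eq.~(\ref{fc}) gives a limit below
$9\times10^{-4}$ at FCC-ee for $M=150$ GeV.

\begin{table}[t]
\begin{tabular}{||l|c|c|c|c|c|c|c|c||}\hline
 & $\sqrt s$ & ${\cal L}$ & ${\cal P}$ & $M_N$ & $\sigma_0$ & $\Gamma_0$ &
\multicolumn{2}{c||}{$\sin^2\theta_{mix}\times10^4$}\\
 & (GeV) & (fb$^{-1}$) & & (GeV) & (pb) & (GeV) & $f=1$ & $f=1/4$\\ \hline\hline
LEP II & 200 & 2.5 & 1 & 150 & 27.5 & 0.597 & 135 & 270\\ \hline
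FCC-ee & 240 & 10800 & 1 & 120 & 59.7 & 0.220 & 2.0 & 4.1\\
       &     &       &   & 150 & 46.2 & 0.597 & 1.6 & 3.2\\
       &     &       &   & 200 & 18.5 & 1.65  & 1.7 & 3.5\\ \hline
ILC    & 500 & 1600 & 2.34 & 300 & 60.7 & 5.88 & 1.1 & 2.1\\
       &     &      &      & 400 & 31.8 & 14.1 & 1.1 & 2.2\\ \hline
ILC    & 1000 & 3200 & 2.16 & 800 & 36.4 & 113 & 0.37 & 0.75\\ \hline
\end{tabular}
\caption{Expected statistical limits at 95\% C.L. from the interference alone,
for any branching ratios and any width $\Gamma\le0.02M_N$. The inputs are
$M_W=80.4$ GeV, $M_Z=91.19$ GeV, $s_W^2=0.23$ and
$G_F=1.1664\times10^{-5}$ GeV$^{-2}$.}
\end{table}

Finally we compare with the search for the peak. Equations (\ref{nres}) and
(\ref{main}) can be combined as
\begin{equation}
{\cal S}^2=2f\,\frac{\Gamma}{\Ge}\,N_{res}.
\end{equation}
A count above $B$ background events gives at most $N_{res}^2/B$ for a Dirac
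neutrino. At fixed $\Gamma$ its limit on $\xi$ therefore falls as
${\cal L}^{-1/4}$, while that from Eq.~(\ref{main}) falls as ${\cal L}^{-1/2}$.
Granting the count full efficiency, the ratio of the two limits is
\begin{equation}
\frac{\xi_{peak}}{\xi_{int}}
=\left(\frac{2f\,\Gamma\sqrt B}{1.645\,\Ge}\right)^{1/2}.
\label{gain}
\end{equation}
It is smaller by $\sqrt2$ for a Majorana neutrino, whose peak is twice as large
at equal width. The selection of Ref.~\cite{AGU} for $M=300$ GeV and
$\sqrt s=500$ GeV leaves 53.6 fb of background, or $B=8.6\times10^4$ at
1600 fb$^{-1}$. For $\Gamma=\sigma_M$ and $f=1/4$ the ratio (\ref{gain}) is then
7. A multivariate selection that lowered $B$ a hundredfold at no cost in signal
would still leave a ratio of 2. The two methods are equal at about
$\Gamma=0.01\,\Ge$ in this example. For narrower states, and in particular when
$N$ decays only through its mixing, the peak remains the better signature and we
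do not improve on Ref.~\cite{MRZ}.

As an illustration, take the Dirac neutrino of the Introduction, with
$M=150$ GeV, $\Gamma=1.5$ GeV and the presently allowed value $\xi=10^{-3}$. At
FCC-ee its peak would contain 200 events. For scale, the 9 fb of background left
by the tightest selection of Ref.~\cite{ALM} at this mass would amount to $10^5$
events. With $\sigma_M=3$ GeV one has $\Ge=4.4$ GeV, and for $f=1/4$ the
interference gives a local significance of 5.8 standard deviations.

\section{Conclusions}

The process $e^+e^-\to\nu\,e^\pm q_i\bar q_j$ can test a narrow Dirac or Majorana
neutrino with $M_W<M_N<\sqrt s$ without any hypothesis on its branching ratios.
At tree level the optimal significance of the interference is given by
Eq.~(\ref{main}). For pure beams it is independent of the Standard Model
amplitude when the quark is identified, and has a lower bound independent of that
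amplitude when it is not. The reach at fixed width improves as ${\cal L}^{-1/2}$
instead of ${\cal L}^{-1/4}$.

The LEP II sample is too small for this method to be competitive. At FCC-ee and
the ILC our benchmark gives limits of $(1$--$4)\times10^{-4}$, about an order of
magnitude below the present decay-independent bound. These are parton-level
estimates that should be confirmed by a detector simulation. Future precision
fits may reach similar or smaller mixings, but the interference also shows at
which mass the new state lies, even if almost all of its decays are invisible.

\begin{thebibliography}{99}
\bibitem{FCC} M. Benedikt {\it et al.}, {\it Future Circular Collider Feasibility
Study Report}, Vol.~1, arXiv:2505.00272.
\bibitem{ALM} F.M.L. Almeida Jr., Y.A. Coutinho, J.A. Martins Sim\~oes,
M.A.B. do Vale and S. Wulck, {\it Dirac and Majorana heavy neutrinos at LEP II},
Eur. Phys. J. C {\bf 22}, 277 (2001).
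\bibitem{L3} L3 Collaboration, P. Achard {\it et al.}, Phys. Lett. B {\bf 517},
67 (2001).
\bibitem{AGU} F. del Aguila, J.A. Aguilar-Saavedra, A. Mart\'\i nez de la Ossa and
D. Meloni, Phys. Lett. B {\bf 613}, 170 (2005), hep-ph/0502189.
\bibitem{ACF} S. Antusch, E. Cazzato and O. Fischer, Int. J. Mod. Phys. A
{\bf 32}, 1750078 (2017), arXiv:1612.02728.
\bibitem{MRZ} K. M\c{e}ka{\l}a, J. Reuter and A.F. \.Zarnecki, JHEP {\bf 06}, 010
(2022), arXiv:2202.06703.
\bibitem{MRZ2} K. M\c{e}ka{\l}a, J. Reuter and A.F. \.Zarnecki, arXiv:2312.05223.
\bibitem{OKP} T. Okawa and S.T. Petcov, arXiv:2610.21886.
\bibitem{DGK} A. de Gouv\^ea and A. Kobach, arXiv:1511.00683.
\bibitem{BLE} M. Blennow, E. Fern\'andez-Mart\'\i nez, J. Hern\'andez-Garc\'\i a,
J. L\'opez-Pav\'on, X. Marcano and D. Naredo-Tuero, arXiv:2306.01040.
\bibitem{ANF} S. Antusch and O. Fischer, arXiv:1407.6607 and arXiv:1604.00208.
\bibitem{CHG} G.A. Chachava and S.I. Godunov, arXiv:2604.04254.
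\bibitem{HIW} A. Hook, E. Izaguirre and J.G. Wacker, arXiv:1006.0973.
\bibitem{DIX} S.P. Martin, Phys. Rev. D {\bf 86}, 073016 (2012); L.J. Dixon and
Y. Li, Phys. Rev. Lett. {\bf 111}, 111802 (2013).
\bibitem{OPT} D. Atwood and A. Soni, Phys. Rev. D {\bf 45}, 2405 (1992);
M. Diehl and O. Nachtmann, Z. Phys. C {\bf 62}, 397 (1994).
\bibitem{PRW} G. Panico, F. Riva and A. Wulzer, Phys. Lett. B {\bf 776}, 473
(2018).
\bibitem{GLZ} J. Gluza and M. Zra{\l}ek, Phys. Rev. D {\bf 55}, 7030 (1997).
\bibitem{EWA} P. Borel, R. Franceschini, R. Rattazzi and A. Wulzer,
arXiv:1202.1904.
\end{thebibliography}
\end{document}
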